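\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lm}{L_{\max}}
\newcommand{\Ls}{L_{\mathrm{ms}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\title{On the optimality of Nesterov's algorithm with stochastic gradients: Moreau envelopes as Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce Lyapunov functions for Nesterov's algorithm in which the objective is replaced by its Moreau envelope, evaluated at a point that trails the iterates. They allow step sizes for which a stochastic gradient step may increase the objective. For over-parameterized models with convex $\Lm$-smooth losses, $m$-strongly convex mean and strong growth constant $\rho$, we prove that the three-sequence form of the algorithm, with constant coefficients and one sample per step, has complexity $\sqrt{\rho\Lm/m}$. Earlier accelerated bounds for this class are linear in $\rho$. Together with a lower bound for all randomized algorithms, our estimates determine the optimal complexity under strong growth up to an absolute constant. This answers a question of Mishkin, Pilanci and Schmidt. We also show that the same algorithm, supplied with SAGA or SVRG gradients, has complexity $N+\sqrt{N\Lm/m}$ for sums of $N$ functions, without negative momentum or inner loops. Both results have counterparts for objectives that are merely convex.
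\end{abstract}

\section{Introduction}
This paper studies how much acceleration momentum can provide when gradients are random. Suppose that $f(x)=\E f(x,z)$ is $m$-strongly convex with $L$-Lipschitz gradient, and that each loss $f(\cdot,z)$ is convex with $\Lm$-Lipschitz gradient. The basic method for finding the minimizer $x^\star$ is stochastic gradient descent (SGD),
\begin{equation}\label{eq:sgd}
x_{k+1}=x_k-\eta\nabla f(x_k,z_k).
\end{equation}
We say that a method has \emph{complexity} $K$ if its mean square error after $k$ steps is $\mathcal{O}((1-c/K)^k)$, with $c>0$ an absolute constant. In over-parameterized models $x^\star$ minimizes every loss, and then SGD has complexity $\Lm/m$ \cite{MBB18}.

The natural candidate to improve on \eqref{eq:sgd} is Nesterov's algorithm in its three-sequence form \cite{N04,N12},
\begin{subequations}\label{eq:nest}
\begin{align}
y_k&=(1-\alpha_k)x_k+\alpha_kv_k,\\
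x_{k+1}&=y_k-\eta_kG_k,\\
v_{k+1}&=\beta_kv_k+(1-\beta_k)y_k-\gamma_kG_k,
\end{align}
\end{subequations}
where $G_k$ is an unbiased estimate of $\nabla f(y_k)$. (The familiar subfamily with one step size and one momentum parameter may fail to accelerate SGD even for least squares \cite{LB20}.) Under the \emph{strong growth condition}
\begin{equation}\label{eq:sgc}
\E\norm{\nabla f(y,z)}^2\leq\rho\norm{\nabla f(y)}^2\qquad\text{for all }y,
\end{equation}
Vaswani, Bach and Schmidt \cite{VBS19} proved for \eqref{eq:nest} the convergence factor $1-r$, with $r=\rho^{-1}\sqrt{m/L}$. Dobson, Sanz-Serna and Zygalakis \cite{DSZ23} carried the control theoretic construction of Lyapunov functions \cite{LRP16,FRMP18} over to this setting and increased $r$ by a factor that approaches $\sqrt2$. These analyses, like those in \cite{EBB21,GSW24}, give the complexity $\rho\sqrt{L/m}$. Since $\rho$ may be as large as $\Lm/m$, that guarantee can be much worse than the one for SGD.

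Mishkin, Pilanci and Schmidt \cite{MPS24} announced the complexity $\sqrt{\rho L/m}$. They later reported an error that invalidates this conclusion, and left open whether a dependence on $\sqrt\rho$ can be achieved or the factor $\rho$ is tight. Acceleration under different hypotheses is known for least squares \cite{JKK18,LB20} and for generalized linear prediction \cite{CDF26}, through arguments that use the linear structure of those models. Lower bounds for federated methods under interpolation are given in \cite{NDD26}.

There is a similar gap for averages of $N$ functions and variance reduced gradients such as SAGA \cite{DBL14} or SVRG \cite{JZ13,KHR20}. For ill-conditioned problems the optimal complexity is $N+\sqrt{N\Lm/m}$ \cite{LZ18,WS16}. It has been reached by departing from \eqref{eq:nest}: with inner loops \cite{LMH15}, primal-dual iterations \cite{LZ18}, or a \emph{negative momentum} that pulls the iterate towards stored points \cite{AZ18,ZDS19}. Driggs, Ehrhardt and Sch\"onlieb \cite{DES22} obtained acceleration without such devices, but with one component per step their bound is of order $N\sqrt{\Lm/m}$.

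We close both gaps by showing that \eqref{eq:nest} needs no modification, only different coefficients. Theorems \ref{thm:sgc} and \ref{thm:lower} prove that the optimal complexity under \eqref{eq:sgc} is
\begin{equation}\label{eq:headline}
\min\left\{\rho\sqrt{\frac Lm},\quad\rho^{3/4}\sqrt{\frac{\Ls}{m}},\quad\rho^{1/2}\sqrt{\frac{\Lm}{m}}\right\},
\end{equation}
and that \eqref{eq:nest} attains it with constant coefficients. Here $\Ls$ is the mean square Lipschitz constant of the stochastic gradients, and only the third term requires convex losses. Thus the factor $\rho$ is unavoidable if only the smoothness of $f$ is known, and it becomes $\sqrt\rho$ when smoothness is measured on the individual convex losses. Up to a constant, \eqref{eq:headline} never exceeds the complexity of SGD. For example, if $L$ and $\Lm$ are comparable and $\rho=\sqrt\kappa$ with $\kappa=L/m$, then SGD and the bounds in \cite{VBS19,DSZ23} give $\kappa$, whereas \eqref{eq:headline} gives $\kappa^{3/4}$.

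The same analysis also yields:
\begin{enumerate}
\item The complexity $N+\sqrt{N\Lm/m}$ for \eqref{eq:nest} with SAGA or SVRG gradients (Theorem \ref{thm:saga}). This follows from a general result for estimators with memory (Theorem \ref{thm:memory}).
\item The optimal $\mathcal{O}(1/k^2)$ bound under strong growth when $m=0$.
\end{enumerate}

All upper bounds come from one inequality, Theorem \ref{thm:diss}. Its new feature is a Lyapunov function that contains the Moreau envelope of $f$ at a trailing point, in place of $f(x_k)$. Several ingredients have precedents. The envelope serves as a Lyapunov function for methods without acceleration in \cite{DD19}, and it underlies the outer loop of \cite{LMH15}. Convexity inequalities between the current iterate and distant past iterates are the basis of Zames--Falb multipliers \cite{ZF68,LRP16}. The absorption of variance by a Bregman divergence is taken from \cite{AZ18}.

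Section \ref{sec:pre} sets up the algorithm and states the basic inequality. Section \ref{sec:analysis} derives general convergence results, first for an ordinary differential equation (ODE) and then for the algorithm. Section \ref{sec:over} treats over-parameterized models and Section \ref{sec:vr} variance reduction. The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:pre}
We work in $\R^d$ or in $\ell^2$; no estimate depends on the dimension. The function $f$ is differentiable and $m$-strongly convex, where $m=0$ is allowed, and has a minimizer $x^\star$ with value $f^\star$. Its Bregman divergence is
\[
D(x,y)=f(x)-f(y)-\ip{\nabla f(y)}{x-y}\geq\frac m2\norm{x-y}^2 .
\]
We write $\E_k$ for the expectation conditional on the past, that is, on everything that precedes the drawing of $G_k$. We always assume $\E_kG_k=\nabla f(y_k)$ and $\E_k\norm{G_k}^2<\infty$.

\subsection{State space formulation}
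The coefficients will be generated by three numbers: $\lambda>0$, $\omega\in(0,1)$ and $q_0>0$, with $m\leq q_0\leq\lambda$. As in the method of estimate sequences \cite{N04}, define $r_k\in(0,1)$ and $q_{k+1}$ by
\begin{equation}\label{eq:rq}
q_{k+1}=(1-r_k)q_k+r_km,\qquad\lambda r_k^2=\omega^2q_{k+1}.
\end{equation}
There is exactly one solution. It has $q_{k+1}>0$ and $m\leq q_{k+1}\leq q_k$, and hence $r_k\leq\omega$. Put
\[
\theta_k=\omega-r_k,\qquad\beta_k=\frac{(1-r_k)q_k}{q_{k+1}},\qquad\gamma_k=\frac{r_k}{q_{k+1}},\qquad\zeta_k=\frac{\theta_k}{\lambda(1-\omega)}.
\]
We consider the linear system with state $(w_k,v_k)$, input $G_k$ and output $y_k$ given by
\begin{subequations}\label{eq:alg}
\begin{align}
y_k&=\frac{\theta_kw_k+r_k\beta_kv_k}{\theta_k+r_k\beta_k},\label{eq:algy}\\
w_{k+1}&=(1-\omega)w_k+\omega y_k-\zeta_kG_k,\\
v_{k+1}&=\beta_kv_k+(1-\beta_k)y_k-\gamma_kG_k,
\end{align}
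\end{subequations}
started from $w_0=v_0=x_0$.

This is \eqref{eq:nest} in other coordinates. Indeed, set
\begin{equation}\label{eq:x}
x_{k+1}=(1-c_k)w_{k+1}+c_kv_{k+1},\qquad c_k=\frac{r_k(1-\omega)}{\omega(1-r_k)}\in(0,1],\qquad\eta_k=(1-c_k)\zeta_k+c_k\gamma_k .
\end{equation}
Since $1-c_k=\theta_k/(\omega(1-r_k))$, equation \eqref{eq:algy} gives
\[
x_{k+1}-y_k+\eta_kG_k=\frac{1-\omega}{\omega(1-r_k)}\big(\theta_k(w_k-y_k)+r_k\beta_k(v_k-y_k)\big)=0.
\]
If $c_k<1$, we can eliminate $w_{k+1}$ and write $y_{k+1}$ as an affine combination of $x_{k+1}$ and $v_{k+1}$ with deterministic weights. The value $c_k=1$ occurs only for $\lambda=m$, when $x_k=y_k=v_k$ and the method is SGD.

For $q_0=m>0$ all coefficients are constant, with
\begin{equation}\label{eq:const}
r=\omega\sqrt{\frac m\lambda},\qquad\alpha=\frac{r(\omega-r)}{\omega-r^2},\qquad\beta=1-r,\qquad\gamma=\frac rm .
\end{equation}
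When $r\ll\omega\ll1$, the step size $\eta$ is close to $2\omega/\lambda$.

\subsection{Inequalities for the Moreau envelope}
The Moreau envelope of $f$ and the associated \emph{proximal gap} are
\[
f_\lambda(y)=\min_u\Big(f(u)+\frac\lambda2\norm{u-y}^2\Big),\qquad\Delta_\lambda(y)=f(y)-f_\lambda(y)\geq0.
\]
The minimum is attained at a unique point $p(y)$. The envelope is convex and differentiable, with $\nabla f_\lambda(y)=\nabla f(p(y))=\lambda(y-p(y))$. Consequently
\begin{equation}\label{eq:gap}
\Delta_\lambda(y)=D(y,p(y))+\frac\lambda2\norm{y-p(y)}^2 .
\end{equation}
If $\nabla f$ is $L$-Lipschitz, the choice $u=y-\nabla f(y)/(L+\lambda)$ shows that
\begin{equation}\label{eq:gapsmooth}
\norm{\nabla f(y)}^2\leq2(L+\lambda)\Delta_\lambda(y).
\end{equation}
The algorithm never computes $f_\lambda$ or $p$.

\subsection{Lyapunov functions}
For a finitely supported probability measure $\mu$ with barycentre $a=\int u\,\mu(du)$, let
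\begin{equation}\label{eq:W}
W_k(\mu)=\int(f-f^\star)\,d\mu+\frac\lambda2\norm{a-w_k}^2+\frac{q_k}2\norm{v_k-x^\star}^2 .
\end{equation}
The measure is a fictitious state that appears only in the analysis. We write $\delta_u$ for the unit mass at $u$ and set
\[
H=\frac{\omega^2}{\lambda(1-\omega)^2}.
\]

\begin{theorem}\label{thm:diss}
Let $\mu$ be determined by the past, let $\chi\in[0,1]$, and put
\[
\mu^+=(1-\omega)\mu+\omega\big((1-\chi)\delta_{y_k}+\chi\delta_{p(y_k)}\big).
\]
Then a step of \eqref{eq:alg} satisfies
\begin{equation}\label{eq:diss}
\E_kW_{k+1}(\mu^+)\leq(1-r_k)W_k(\mu)-\omega\chi\Delta_\lambda(y_k)-\theta_k\int D(u,y_k)\,\mu(du)+H\,\E_k\norm{G_k}^2 .
\end{equation}
\end{theorem}

The proof is in Section \ref{app:diss}. No Lipschitz constant appears in \eqref{eq:diss}. The first negative term will pay for the noise in over-parameterized models, and the second for the noise in variance reduced gradients.

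When $q_0=m>0$, Jensen's inequality shows that the minimum of $W_k(\mu)$ is attained at $\mu=\delta_{p(w_k)}$ and equals $V(w_k,v_k)$, where
\begin{equation}\label{eq:V}
V(w,v)=f_\lambda(w)-f^\star+\frac m2\norm{v-x^\star}^2 .
\end{equation}
Strong convexity and $\lambda\geq m$ give
\[
\frac m4\norm{w-x^\star}^2\leq\frac{m\lambda}{2(m+\lambda)}\norm{w-x^\star}^2\leq f_\lambda(w)-f^\star\leq\frac\lambda2\norm{w-x^\star}^2 .
\]
As $x_k$ is a convex combination of $w_k$ and $v_k$, it follows that
\begin{equation}\label{eq:Vbounds}
\norm{x_k-x^\star}^2\leq\frac4mV(w_k,v_k),\qquad V(w_0,v_0)\leq\lambda\norm{x_0-x^\star}^2 .
\end{equation}

\section{Analysis of the differential equation and the algorithm}\label{sec:analysis}

\subsection{Continuous time}
The mechanism is easiest to see without noise. Take $q_0=m>0$ and $\omega=h\sqrt\lambda$. With exact gradients, \eqref{eq:alg} is a consistent discretization, with steplength $h$, of
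\begin{equation}\label{eq:ode}
\dot w=\sqrt\lambda\,(y-w)-\frac{\sqrt\lambda-\sqrt m}{\lambda}\nabla f(y),\qquad
\dot v=\sqrt m\,(y-v)-\frac1{\sqrt m}\nabla f(y),
\end{equation}
where $y=w+\sqrt{m/\lambda}\,(v-w)$.

\begin{theorem}\label{thm:ode}
Along solutions of \eqref{eq:ode}, the function \eqref{eq:V} satisfies $\dot V\leq-\sqrt m\,V-\sqrt\lambda\,\Delta_\lambda(y)$.
\end{theorem}
\begin{proof}
Assume $x^\star=0$, $f^\star=0$ and write $g=\nabla f(y)$. By convexity of $f_\lambda$ and $f$, and since $f(p(w))\leq f_\lambda(w)$,
\begin{align*}
\frac d{dt}f_\lambda(w)&=\sqrt\lambda\ip{\nabla f_\lambda(w)}{y-w}+(\sqrt\lambda-\sqrt m)\ip g{p(w)-w}\\
&\leq\sqrt\lambda\big(f_\lambda(y)-f_\lambda(w)\big)+(\sqrt\lambda-\sqrt m)\big(f_\lambda(w)-f(y)+\ip g{y-w}\big).
\end{align*}
From $2\ip v{y-v}\leq\norm y^2-\norm v^2$ and $\ip gy\geq f(y)+(m/2)\norm y^2$ we get
\[
\frac d{dt}\frac m2\norm v^2\leq-\sqrt m\Big(\frac m2\norm v^2+f(y)+\ip g{v-y}\Big).
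\]
Add the two bounds and use $(\sqrt\lambda-\sqrt m)(y-w)=\sqrt m\,(v-y)$.
\end{proof}

\begin{remark}
Let $e=\sqrt{m/\lambda}$ and $\bar c=(1+(1-e)^2)/\sqrt\lambda$. For $f$ of class $C^2$, \eqref{eq:ode} implies
\[
\ddot y+(2-e)\sqrt m\,\dot y+\bar c\,\nabla^2f(y)\dot y+(1-e+\bar c\sqrt m)\nabla f(y)=0 .
\]
This is Polyak's equation \cite{P64} with Hessian-driven damping \cite{AAB02}. Like the Polyak+ system of \cite{DSZ23}, the system \eqref{eq:ode} has the gradient in both equations. The purpose of the extra damping here is to provide a Lyapunov function whose curvature is at most $\lambda$, however large $L$ may be. It is this curvature that determines the effect of noise.
\end{remark}

\subsection{Discrete time}
Theorem \ref{thm:diss} suggests measuring the size of $G_k$ against the proximal gap.

\begin{theorem}\label{thm:main}
Let $0<m\leq\lambda$ and suppose that, for constants $\cL>0$, $\sigma\geq0$ and all $k$,
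\begin{equation}\label{eq:pgc}
\E_k\norm{G_k}^2\leq2\cL\,\Delta_\lambda(y_k)+\sigma^2 .
\end{equation}
If $q_0=m$ and $\omega\leq\lambda/(2\cL+2\lambda)$, then $V_k=V(w_k,v_k)$ and $r=\omega\sqrt{m/\lambda}$ satisfy
\begin{equation}\label{eq:onestep}
\E_kV_{k+1}\leq(1-r)V_k+\frac{4r^2\sigma^2}m ,
\end{equation}
and
\[
\E\norm{x_k-x^\star}^2\leq\frac{4\lambda}m(1-r)^k\norm{x_0-x^\star}^2+\frac{16r\sigma^2}{m^2}.
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:diss} with $\mu=\delta_{p(w_k)}$ and $\chi=1$. Then $W_k(\mu)=V_k$ and $W_{k+1}(\mu^+)\geq V_{k+1}$, so that
\[
\E_kV_{k+1}\leq(1-r)V_k-(\omega-2\cL H)\Delta_\lambda(y_k)+H\sigma^2 .
\]
The condition on $\omega$ gives $2\cL\omega\leq\lambda(1-2\omega)\leq\lambda(1-\omega)^2$, that is, $2\cL H\leq\omega$. It also gives $\omega\leq1/2$, whence $H\leq4\omega^2/\lambda=4r^2/m$. This proves \eqref{eq:onestep}. Iterate and use \eqref{eq:Vbounds}.
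\end{proof}

\begin{remark}\label{rem:noise}
The term in $\sigma$ can be made to decay, because $V$ does not depend on $\omega$ and $\omega$ may therefore vary from step to step. Let $r_*=\sqrt{m\lambda}/(2\cL+2\lambda)$ and $J=2/r_*\geq4$. Take $n$ steps with $r=r_*$, so that $\E V_n\leq(1-r_*)^nV_0+8\sigma^2/(mJ)$. Then take $n$ steps with $r=2/(j+J)$, $j=0,\dots,n-1$. Multiplying \eqref{eq:onestep} by $(j+J)(j+J-1)$ and summing, we find
\[
\E V_{2n}\leq\frac{(J-1)(J-2)\,\E V_n+16n\sigma^2/m}{(n+J-1)(n+J-2)}\leq(1-r_*)^nV_0+\frac{24\sigma^2}{mn}.
\]
\end{remark}

\subsection{Estimators with memory}
Many estimators use information stored at earlier steps. We describe this by nonnegative functions $s_k$, determined by the past, where $s_k(u)$ measures how inaccurate the stored information is at the point $u$. We assume that $s_0$ is deterministic and that, for constants $\cL>0$ and $\tau\geq1$,
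\begin{subequations}\label{eq:mem}
\begin{align}
\E_k\norm{G_k}^2&\leq2\cL\,\Delta_\lambda(y_k)+s_k(y_k),\label{eq:mem1}\\
s_k(y_k)&\leq2s_k(u)+4\cL D(u,y_k),\label{eq:mem2}\\
\E_ks_{k+1}(u)&\leq\Big(1-\frac1\tau\Big)s_k(u)+\frac{2\cL}\tau D(u,y_k),\label{eq:mem3}
\end{align}
\end{subequations}
for every $k$ and every point $u$ determined by the past. These conditions are modelled on the unified analysis of SGD in \cite{GHR20}, where only the reference point $x^\star$ is used. The choice $s_k=0$, $\tau=1$ recovers \eqref{eq:pgc} with $\sigma=0$.

\begin{theorem}\label{thm:memory}
Assume \eqref{eq:mem} and let
\[
\omega\leq\min\Big\{\frac1{4\tau},\frac\lambda{64\cL+2\lambda}\Big\},\qquad K_0=\lambda\norm{x_0-x^\star}^2+\frac{s_0(x^\star)}{64\cL}.
\]
\begin{enumerate}
\item If $0<4m\leq\lambda$ and $q_0=m$, then
\[
\E\norm{x_k-x^\star}^2\leq\frac{4K_0}m\Big(1-\omega\sqrt{\frac m\lambda}\Big)^k .
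\]
\item If $m=0$ and $q_0=\lambda/4$, then, for $k\geq1/\omega$,
\[
\E f(\bar y_k)-f^\star\leq\frac{64K_0}{\omega^2k^2},\qquad\text{where}\quad
\bar y_k=\frac{\sum_{j<k}(1-\omega)^{k-1-j}y_j}{\sum_{j<k}(1-\omega)^{k-1-j}} .
\]
\end{enumerate}
\end{theorem}
The proof is in Section \ref{app:memory}.

\section{Over-parameterized models: The optimal complexity}\label{sec:over}
In this section $G_k=\nabla f(y_k,z_k)$, where the $z_k$ are independent copies of $z$ and $\E\nabla f(y,z)=\nabla f(y)$. Along with \eqref{eq:sgc}, where $\rho\geq1$, we consider three smoothness conditions, each for all $x,y$:
\begin{subequations}\label{eq:smooth}
\begin{align}
\norm{\nabla f(x)-\nabla f(y)}&\leq L\norm{x-y},\label{eq:S1}\\
\E\norm{\nabla f(x,z)-\nabla f(y,z)}^2&\leq\Ls^2\norm{x-y}^2,\label{eq:S2}\\
\E\norm{\nabla f(x,z)-\nabla f(y,z)}^2&\leq2\Lm D(x,y).\label{eq:S3}
\end{align}
\end{subequations}
If each loss is convex with $\Lm$-Lipschitz gradient, then \eqref{eq:S3} follows by averaging the corresponding inequality for a single function \cite[Theorem 2.1.5]{N04}. The three constants are positive. Up to two of them may be infinite, which means that the corresponding conditions are not imposed. Define
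\begin{equation}\label{eq:Lambda}
\Lambda=\min\Big\{L,\frac{\Ls}{\sqrt\rho},\frac{\Lm}\rho\Big\},
\end{equation}
so that \eqref{eq:headline} equals $\rho\sqrt{\Lambda/m}$.

For $m>0$ there is no loss in assuming $\Lambda\geq m$, as we do in \eqref{eq:headline}. Indeed, \eqref{eq:sgc} forces $\nabla f(x^\star,z)=0$ almost surely. By strong convexity, \eqref{eq:S2} and \eqref{eq:S3} then imply \eqref{eq:sgc} with the constants $(\Ls/m)^2$ and $\Lm/m$ respectively, and $\rho$ may be lowered to these values.

\subsection{Upper bounds}
The key step is to use strong growth at the proximal point $p(y)$, where the gradient may be much smaller than at $y$.

\begin{lemma}\label{lem:growth}
Assume \eqref{eq:smooth} and $\E\norm{\nabla f(y,z)}^2\leq\rho\norm{\nabla f(y)}^2+\sigma_0^2$ for all $y$. Then
\[
\E\norm{\nabla f(y,z)}^2\leq8\rho\Lambda\,\Delta_\Lambda(y)+2\sigma_0^2\qquad\text{for all }y.
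\]
\end{lemma}
\begin{proof}
If $\Lambda=L$, use \eqref{eq:gapsmooth}. Otherwise let $p=p(y)$, computed with $\lambda=\Lambda$. Since $\nabla f(p)=\Lambda(y-p)$,
\[
\E\norm{\nabla f(y,z)}^2\leq2\,\E\norm{\nabla f(y,z)-\nabla f(p,z)}^2+2\rho\Lambda^2\norm{y-p}^2+2\sigma_0^2 .
\]
The expectation on the right is at most $\rho\Lambda^2\norm{y-p}^2$ if $\Lambda=\Ls/\sqrt\rho$, and at most $2\rho\Lambda D(y,p)$ if $\Lambda=\Lm/\rho$. By \eqref{eq:gap}, both $\rho\Lambda^2\norm{y-p}^2$ and $2\rho\Lambda D(y,p)$ are bounded by $2\rho\Lambda\Delta_\Lambda(y)$.
\end{proof}

\begin{theorem}\label{thm:sgc}
Assume \eqref{eq:sgc} and \eqref{eq:smooth}, and take $\lambda=\Lambda$.
\begin{enumerate}
\item If $0<m\leq\Lambda$, the constant coefficient algorithm with $q_0=m$ and $\omega=1/(10\rho)$ satisfies
\[
\E\norm{x_k-x^\star}^2\leq\frac{4\Lambda}m\Big(1-\frac1{10\rho}\sqrt{\frac m\Lambda}\Big)^k\norm{x_0-x^\star}^2 .
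\]
\item If $m=0$, the algorithm with $q_0=\Lambda/4$ and $\omega=1/(258\rho)$ satisfies, for $k\geq258\rho$ and an absolute constant $C$,
\[
\E f(\bar y_k)-f^\star\leq C\,\frac{\rho^2\Lambda\norm{x_0-x^\star}^2}{k^2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:growth}, \eqref{eq:pgc} holds with $\cL=4\rho\Lambda$ and $\sigma=0$. Since $8\rho+2\leq10\rho$, the first claim follows from Theorem \ref{thm:main}. Since $256\rho+2\leq258\rho$, the second follows from Theorem \ref{thm:memory} with $s_k=0$ and $\tau=1$.
\end{proof}

If interpolation is only approximate, so that $\sigma_0>0$, and $0<m\leq\Lambda$, then Remark \ref{rem:noise} gives the same accelerated decay of $V$, up to an additional term $\mathcal{O}(\sigma_0^2/(mk))$.

\begin{remark}
When $\Lambda=\Lm/\rho\gg m$, the step size $\eta$ in the first part is close to $1/(5\Lm)$. The one in \cite{VBS19,DSZ23} is $1/(\rho L)$, which guarantees that a stochastic gradient step decreases $f$ on average. Our step size does not have this property. Take $f(x,z)=\frac12(x^{(1)}+czx^{(2)})^2$ on $\R^2$, with $z=\pm1$ equally likely and $0<c<1$. Then $L=1$, $\Lm=1+c^2$ and $\rho=1+c^{-2}$. A step of \eqref{eq:sgd} from $(0,1)$ changes $f$ by
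\[
\tfrac12\eta^2c^2-\eta c^4+\tfrac12\eta^2c^6,
\]
which is positive as soon as $\eta\geq2c^2=2/(\rho-1)$. This is why we use the envelope in \eqref{eq:V}.
\end{remark}

\begin{remark}
Let $f$ be the average of $N$ convex $\Lm$-smooth functions whose gradients satisfy $\sum_{i\neq j}\ip{\nabla f_i(y)}{\nabla f_j(y)}\geq0$ for all $y$, a correlation condition studied in \cite{HRA25}. Then \eqref{eq:sgc} holds with $\rho=N$. Theorem \ref{thm:sgc} gives the complexity $\sqrt{N\Lm/m}$, with no variance reduction.
\end{remark}

\subsection{A lower bound for all algorithms}
By an \emph{algorithm} we now mean any sequence of measurable rules that produce points $y_0,y_1,\ldots$ in $\ell^2$. The point $y_k$ may depend on an independent random seed and on the earlier answers $(f(y_j,z_j),\nabla f(y_j,z_j))$, $j<k$. There is no restriction on memory and no linear span assumption. The output after $n$ queries is $y_n$, and the initial distance is measured from $x_0=0$.

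\begin{theorem}\label{thm:lower}
Let $\rho\geq1$ and the constants in \eqref{eq:smooth} be given, let $0<m<\Lambda$, and put $\vartheta=(\sqrt\Lambda-\sqrt m)/(\sqrt\Lambda+\sqrt m)$. For every algorithm and every $n$, there is a problem with convex losses, $m$-strongly convex mean and $x^\star\neq0$ that satisfies \eqref{eq:sgc} and \eqref{eq:smooth}, and for which
\begin{equation}\label{eq:lower}
\E\norm{y_n-x^\star}^2\geq\frac12\Big(1-\frac{1-\vartheta^2}\rho\Big)^n\norm{x^\star}^2 .
\end{equation}
Here $1-\vartheta^2\leq4\sqrt{m/\Lambda}$. Moreover, for every algorithm and every $n\geq\rho$, there is a convex problem with $x^\star\neq0$ that satisfies \eqref{eq:sgc} and \eqref{eq:smooth}, and for which
\begin{equation}\label{eq:lowerconvex}
\E f(y_n)-f^\star\geq\frac{\rho^2\Lambda\norm{x^\star}^2}{512\,n^2}.
\end{equation}
\end{theorem}

The proof, in Section \ref{app:lower}, combines three known devices: Nesterov's chain function \cite{N04}, a flat region that defeats randomization \cite{WS16}, and an oracle that is informative only with a given probability \cite{ACD23}.

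Theorems \ref{thm:sgc} and \ref{thm:lower} show that the best convergence factor is $1-c\rho^{-1}\sqrt{m/\Lambda}$ with $1/10\leq c\leq4$. We do not determine the exact value of $c$. The case $\Ls=\sqrt\rho L$, $\Lm=\rho L$ shows that no algorithm has complexity $\sqrt{\rho L/m}$ in general. It also shows that, under the hypotheses of \cite{VBS19,DSZ23}, the rates in those papers can be improved only by a constant factor.

\section{Variance reduction without negative momentum}\label{sec:vr}
Now let $f=N^{-1}\sum_{i=1}^Nf_i$, where each $f_i$ is convex with $\Lm$-Lipschitz gradient. Interpolation is no longer assumed. With $i_k$ uniform in $\{1,\dots,N\}$, set
\begin{equation}\label{eq:saga}
G_k=\nabla f_{i_k}(y_k)-T_k^{i_k}+\frac1N\sum_{i=1}^NT_k^i,\qquad T_0^i=\nabla f_i(x_0).
\end{equation}
In SAGA \cite{DBL14}, the entry with index $i_k$ is then replaced by $\nabla f_{i_k}(y_k)$. In loopless SVRG \cite{KHR20}, with probability $1/N$ all entries are replaced by the gradients at $y_k$. In both cases the expected number of component gradients per step is $\mathcal{O}(1)$.

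\begin{theorem}\label{thm:saga}
Use either estimator, with $\lambda=\max\{4m,16\Lm/N\}$ and $\omega=1/(4N+66)$. Let $K=\lambda\norm{x_0-x^\star}^2+(f(x_0)-f^\star)/32$. If $q_0=m>0$, then
\[
\E\norm{x_k-x^\star}^2\leq\frac{4K}m\left(1-\frac1{4N+66}\min\Big\{\frac12,\frac14\sqrt{\frac{Nm}{\Lm}}\Big\}\right)^k,
\]
so that the complexity is $N+\sqrt{N\Lm/m}$. If $m=0$ and $q_0=\lambda/4$, then, for $k\geq4N+66$ and an absolute constant $C$,
\[
\E f(\bar y_k)-f^\star\leq C\,\frac{N\Lm\norm{x_0-x^\star}^2+N^2(f(x_0)-f^\star)}{k^2}.
\]
\end{theorem}
\begin{proof}
We verify \eqref{eq:mem} with
\[
s_k(u)=\frac1N\sum_i\norm{T_k^i-\nabla f_i(u)}^2,\qquad\cL=\Lm+\lambda,\qquad\tau=N.
\]
The estimator \eqref{eq:saga} is unbiased and its variance is at most $s_k(y_k)$, so \eqref{eq:gapsmooth} gives \eqref{eq:mem1}. As in \eqref{eq:S3},
\begin{equation}\label{eq:coco}
\frac1N\sum_i\norm{\nabla f_i(u)-\nabla f_i(y)}^2\leq2\Lm D(u,y),
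\end{equation}
which gives \eqref{eq:mem2}. Each entry is replaced with probability $1/N$, and so \eqref{eq:coco} also gives \eqref{eq:mem3}. Finally, $64\cL/\lambda+2\leq4N+66$ and $s_0(x^\star)\leq2\Lm(f(x_0)-f^\star)$. Hence Theorem \ref{thm:memory} applies, with $K_0\leq K$.
\end{proof}

\begin{remark}
These bounds have the same order as those of Katyusha \cite{AZ18}. There, the stored point is built into the formula for $y_k$ in order to produce a Bregman term that cancels the variance. Inequality \eqref{eq:diss} shows that \eqref{eq:nest} already produces such a term, averaged over roughly the last $1/\omega$ iterates. The algorithm therefore needs no access to the memory of the estimator.
\end{remark}

\begin{remark}
Theorem \ref{thm:memory} also covers the compressed gradients of DIANA \cite{MGT19}. There $G_k=N^{-1}\sum_i(T_k^i+Q_k^i)$ and $T_{k+1}^i=T_k^i+Q_k^i/\tau$. The $Q_k^i$ are conditionally independent, with mean $\nabla f_i(y_k)-T_k^i$ and second moment at most $\tau\norm{\nabla f_i(y_k)-T_k^i}^2$. Expanding the square shows that, for every vector $U$,
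\[
\E_k\norm{T_{k+1}^i-U}^2\leq\Big(1-\frac1\tau\Big)\norm{T_k^i-U}^2+\frac1\tau\norm{\nabla f_i(y_k)-U}^2 .
\]
Thus \eqref{eq:mem} holds with $s_k(u)=\tau N^{-2}\sum_i\norm{T_k^i-\nabla f_i(u)}^2$ and $\cL=L'+\lambda$, where $L'=\max\{1,\tau/N\}\Lm$. The choice $\lambda=\max\{4m,16L'/\tau\}$, $\omega=1/(4\tau+66)$ gives the complexity $\tau+\sqrt{\tau L'/m}$.
\end{remark}

\appendix
\section{Proofs of the general theorems and the lower bound}

\subsection{Proof of Theorem \ref{thm:diss}}\label{app:diss}
\begin{proof}
Assume $x^\star=0$ and $f^\star=0$. We omit the index $k$, mark quantities at step $k+1$ with a plus sign, and write $g=\nabla f(y)$, $p=p(y)$. The three terms of $W_{k+1}(\mu^+)$ are treated separately.

For the last term, $q^+\gamma=r$ gives
\[
\frac{q^+}2\E\norm{v^+}^2=\frac{q^+}2\norm{\beta v+(1-\beta)y}^2-r\ip g{y+\beta(v-y)}+\frac{r^2}{2q^+}\E\norm G^2 .
\]
We bound the first square by convexity, noting that $q^+\beta=(1-r)q$ and $q^+(1-\beta)=rm$. We then use $\ip gy\geq f(y)+(m/2)\norm y^2$ and the identity $r\beta(v-y)=\theta(y-w)$, which is \eqref{eq:algy}. The result is
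\begin{equation}\label{eq:A1}
\frac{q^+}2\E\norm{v^+}^2\leq(1-r)\frac q2\norm v^2-rf(y)-\theta\ip g{y-w}+\frac{r^2}{2q^+}\E\norm G^2 .
\end{equation}

For the middle term, the barycentre $a^+$ of $\mu^+$ satisfies
\[
a^+-w^+=(1-\omega)(a-w)+\omega\chi(p-y)+\zeta G .
\]
Expand the square and apply convexity to its deterministic part, whose weights add up to at most one. We have $\lambda\zeta(1-\omega)=\theta$. The cross term $\lambda\zeta\omega\chi\ip g{p-y}$ may be dropped, because $\zeta\geq0$ and $\ip g{p-y}\leq f(p)-f(y)\leq0$. Thus
\begin{equation}\label{eq:A2}
\frac\lambda2\E\norm{a^+-w^+}^2\leq(1-\omega)\frac\lambda2\norm{a-w}^2+\omega\chi\frac\lambda2\norm{p-y}^2+\theta\ip g{a-w}+\frac{\lambda\zeta^2}2\E\norm G^2 .
\end{equation}

The first term is
\begin{equation}\label{eq:A3}
\int f\,d\mu^+=(1-\omega)\int f\,d\mu+\omega(1-\chi)f(y)+\omega\chi f(p).
\end{equation}

Now add \eqref{eq:A1}--\eqref{eq:A3}. The inner products combine into
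\[
\theta\ip g{a-y}=\theta\Big(\int f\,d\mu-f(y)-\int D(u,y)\,\mu(du)\Big).
\]
The total coefficient of $\int f\,d\mu$ is then $1-\omega+\theta=1-r$, and that of $f(y)$ is $\omega(1-\chi)-r-\theta=-\omega\chi$. The terms in $f(y)$, $f(p)$ and $\norm{p-y}^2$ add up to $-\omega\chi\Delta_\lambda(y)$. Finally $1-\omega\leq1-r$ and, by \eqref{eq:rq},
\[
\frac{\lambda\zeta^2}2+\frac{r^2}{2q^+}=\frac{\theta^2}{2\lambda(1-\omega)^2}+\frac{\omega^2}{2\lambda}\leq H .
\]
This proves \eqref{eq:diss}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:memory}}\label{app:memory}
\begin{proof}
In both cases $q_k\leq\lambda/4$, so $r_k\leq\omega/2\leq\theta_k$. The condition on $\omega$ gives $64\cL\omega\leq\lambda(1-2\omega)$, and hence
\begin{equation}\label{eq:Hsmall}
64\cL H\leq\omega .
\end{equation}
Starting from $\mu_0=\nu_0=\delta_{x^\star}$, define
\[
\mu_{k+1}=(1-\omega)\mu_k+\frac\omega2\big(\delta_{y_k}+\delta_{p(y_k)}\big),\qquad\nu_{k+1}=(1-\omega)\nu_k+\omega\delta_{y_k}.
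\]
These probability measures are determined by the past, and $\mu_k\geq\nu_k/2$. Put
\[
S_k=\int s_k\,d\nu_k,\qquad\cD_k=\int D(u,y_k)\,\nu_k(du),\qquad U_k=W_k(\mu_k)+4\tau HS_k .
\]
We show that $U_k$ is a Lyapunov function.

Integration of \eqref{eq:mem2} gives $s_k(y_k)\leq2S_k+4\cL\cD_k$. By Theorem \ref{thm:diss} with $\chi=1/2$ and by \eqref{eq:mem1},
\begin{equation}\label{eq:B1}
\E_kW_{k+1}(\mu_{k+1})\leq(1-r_k)W_k(\mu_k)-\Big(\frac\omega2-2\cL H\Big)\Delta_\lambda(y_k)-\Big(\frac\omega4-4\cL H\Big)\cD_k+2HS_k .
\end{equation}
Next apply \eqref{eq:mem3} at the atoms of $\nu_k$ and at $u=y_k$:
\begin{align}
\E_kS_{k+1}&\leq(1-\omega)\Big[\Big(1-\frac1\tau\Big)S_k+\frac{2\cL}\tau\cD_k\Big]+\omega\Big(1-\frac1\tau\Big)(2S_k+4\cL\cD_k)\nonumber\\
&\leq\Big(1+\omega-\frac1\tau\Big)S_k+\Big(\frac2\tau+4\omega\Big)\cL\cD_k\nonumber\\
&\leq\Big(1-r_k-\frac1{2\tau}\Big)S_k+\frac{3\cL}\tau\cD_k .\label{eq:B2}
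\end{align}
The last step uses $r_k\leq\omega\leq1/(4\tau)$. Multiply \eqref{eq:B2} by $4\tau H$ and add it to \eqref{eq:B1}. The term $2HS_k$ cancels. The coefficients of $\cD_k$ and $\Delta_\lambda(y_k)$ become $16\cL H-\omega/4$ and $2\cL H-\omega/2$, and both are nonpositive by \eqref{eq:Hsmall}. Therefore $\E_kU_{k+1}\leq(1-r_k)U_k$.

Since $W_0(\mu_0)=\frac12(\lambda+q_0)\norm{x_0-x^\star}^2$ and $4\tau H\leq1/(64\cL)$, we have $U_0\leq K_0$. It follows that
\[
\E U_k\leq\Pi_kK_0,\qquad\Pi_k=\prod_{j<k}(1-r_j).
\]
In the first case $r_k=\omega\sqrt{m/\lambda}$ and $U_k\geq V(w_k,v_k)$, so the claim follows from \eqref{eq:Vbounds}.

In the second case $q_k=\Pi_k\lambda/4$ and $r_k=(\omega/2)\Pi_{k+1}^{1/2}$. Hence
\[
\Pi_{k+1}^{-1/2}-\Pi_k^{-1/2}=\Pi_{k+1}^{-1/2}\big(1-\sqrt{1-r_k}\big)\geq\frac\omega4,
\]
and $\Pi_k\leq16/(\omega k)^2$. For $k\geq1/\omega$, Jensen's inequality gives
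\[
U_k\geq\frac12\int(f-f^\star)\,d\nu_k\geq\frac{1-(1-\omega)^k}2\big(f(\bar y_k)-f^\star\big)\geq\frac14\big(f(\bar y_k)-f^\star\big),
\]
which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
\begin{proof}
\emph{The objective functions.} Let $\varepsilon>0$ and $\phi(t)=\frac12\max\{|t|-2\varepsilon,0\}^2$. Write $x^{(i)}$ for the coordinates of $x\in\ell^2$. For an increasing sequence of indices $i_1<i_2<\cdots$, put
\[
t_0(x)=1-x^{(i_1)},\qquad t_l(x)=x^{(i_l)}-x^{(i_{l+1})}\quad(l\geq1),
\]
and
\[
f(x)=\frac m2\norm x^2+\frac{\Lambda-m}4\sum_{l\geq0}\phi(t_l(x)).
\]
The function $\phi$ is convex with $1$-Lipschitz derivative, and the linear part of $x\mapsto(t_l(x))_l$ has norm at most $2$. Hence $f$ is $m$-strongly convex with $\Lambda$-Lipschitz gradient.

Let $\hat x$ have coordinates $\hat x^{(i_l)}=\vartheta^l$, $l\geq1$, and zeros elsewhere. Because $4m\vartheta=(\Lambda-m)(1-\vartheta)^2$, this point minimizes $f$ when $\varepsilon=0$. For $\varepsilon>0$ we have $|\phi'(t)-t|=\min\{|t|,2\varepsilon\}$, and so
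\begin{equation}\label{eq:C1}
\norm{x^\star-\hat x}\leq\frac{\norm{\nabla f(\hat x)}}m\leq\varepsilon':=\frac\Lambda{2m}\Big(\sum_{l\geq0}\min\{\vartheta^l,2\varepsilon\}^2\Big)^{1/2}.
\end{equation}
The numbers $\varepsilon'$ and $\norm{\hat x}>0$ do not depend on the indices, and $\varepsilon'\to0$ as $\varepsilon\to0$.

Let $P_i$ be the projection onto the coordinates with index at least $i$. For $s\geq1$, let $f^{[s]}$ be obtained from $f$ by keeping only the terms with $l<s$ in the sum; it depends only on $i_1,\dots,i_s$. Since $\phi$ and $\phi'$ vanish on $[-2\varepsilon,2\varepsilon]$,
\begin{equation}\label{eq:C2}
\norm{P_{i_s}x}\leq\varepsilon\quad\Longrightarrow\quad f(x)=f^{[s]}(x)\ \text{ and }\ \nabla f(x)=\nabla f^{[s]}(x).
\end{equation}

\emph{The losses.} Let $f(x,z)=\rho zf(x)$, where $z=1$ with probability $1/\rho$ and $z=0$ otherwise. These losses are convex with $\rho\Lambda$-Lipschitz gradients, and \eqref{eq:sgc} holds with equality. Moreover,
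\[
\E\norm{\nabla f(x,z)-\nabla f(y,z)}^2=\rho\norm{\nabla f(x)-\nabla f(y)}^2\leq\min\big\{\rho\Lambda^2\norm{x-y}^2,\,2\rho\Lambda D(x,y)\big\},
\]
so \eqref{eq:smooth} holds by \eqref{eq:Lambda}.

\emph{The choice of indices.} Let $Z_k=z_0+\dots+z_{k-1}$, with $Z_0=0$. Consider an auxiliary run $\tilde y_0,\dots,\tilde y_n$ of the algorithm, with the same seed and the same $z_k$, in which query $k$ is answered with the value and gradient of $\rho z_kf^{[Z_k+1]}$. On the event $Z_k=s$, the point $\tilde y_k$ depends on the indices only through $i_1,\dots,i_s$.

For each $x\in\ell^2$, $P_ix\to0$ as $i\to\infty$. We may therefore choose, successively for $s=0,\dots,n$, a deterministic index $i_{s+1}$ so large that
\[
\mathbb{P}\big(Z_k=s\text{ and }\norm{P_{i_{s+1}}\tilde y_k}>\varepsilon\text{ for some }k\leq n\big)\leq\frac\varepsilon{n+1}.
\]
The remaining indices are arbitrary. Then, on an event $\mathcal A$ of probability at least $1-\varepsilon$,
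\[
\norm{P_{i_{Z_k+1}}\tilde y_k}\leq\varepsilon,\qquad k=0,\dots,n.
\]
By \eqref{eq:C2} and induction on $k$, the true run coincides with the auxiliary run on $\mathcal A$.

\emph{The error.} We have $\norm{P_{i_{s+1}}\hat x}=\vartheta^s\norm{\hat x}$. On $\mathcal A$, \eqref{eq:C1} therefore gives $\norm{y_n-x^\star}\geq\vartheta^{Z_n}\norm{\hat x}-\varepsilon-\varepsilon'$. Hence
\[
\E\norm{y_n-x^\star}^2\geq\E\max\big\{\vartheta^{Z_n}\norm{\hat x}-\varepsilon-\varepsilon',0\big\}^2-\varepsilon\norm{\hat x}^2 .
\]
As $\varepsilon\to0$, we have $\norm{x^\star}\to\norm{\hat x}$, and the right-hand side tends to
\[
\norm{\hat x}^2\,\E\vartheta^{2Z_n}=\norm{\hat x}^2\Big(1-\frac{1-\vartheta^2}\rho\Big)^n>0 .
\]
Thus \eqref{eq:lower} holds for small $\varepsilon$. Also $1-\vartheta^2=4\sqrt{m\Lambda}/(\sqrt\Lambda+\sqrt m)^2\leq4\sqrt{m/\Lambda}$.

For \eqref{eq:lowerconvex}, apply \eqref{eq:lower} with $m=\rho^2\Lambda/(64n^2)<\Lambda$. Then $(1-\vartheta^2)/\rho\leq1/(2n)$, so the $n$-th power in \eqref{eq:lower} is at least $1/2$. We conclude that
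\[
\E f(y_n)-f^\star\geq\frac m2\E\norm{y_n-x^\star}^2\geq\frac m8\norm{x^\star}^2=\frac{\rho^2\Lambda\norm{x^\star}^2}{512\,n^2}.\qedhere
\]
\end{proof}

\end{document}
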